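\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[algoruled,noend,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Stopping Rules, Agent Types, and the Optimal\\ Approximation of Submodular Nash Social Welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Nash social welfare (NSW) problem for monotone submodular valuations given by value oracles. Beating the factor $e/(e-1)\approx1.58$ is NP-hard even if all valuations are identical, while the best published factor for the problem is $3.56$. We prove the following.
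\begin{itemize}
\item The factor $e/(e-1)+\eps$ is achievable in randomized polynomial time whenever each agent shares her valuation and weight with $\mathrm{poly}(1/\eps)$ other agents. The number of types, the weights and the items are unrestricted.
\item For equal weights and any fixed number of distinct valuations, the approximation threshold is exactly $e/(e-1)$, for any number of agents. This settles the case of identical valuations.
\item The $1-1/e$ guarantee of Poisson sampling, known for the expected value, holds for the geometric mean if the sampling ends at a suitable stopping time of mean one.
\end{itemize}
The last result is the main tool. It lets agents who are lucky early pass their unused items on to the others. Instances in which most agents have a valuation of their own remain open.
\end{abstract}

\section{Introduction}

Cole and Gkatzelis~\cite{CG15} showed that the Nash social welfare (NSW), the geometric mean of the agents' values, can be approximated within a constant when valuations are additive. Cole et al.~\cite{CDG17} derived that algorithm from a convex program and found its exact factor. They closed by asking about agents with unequal weights and agents with submodular valuations. Both questions now have constant-factor answers. For additive valuations the factor $e^{1/e}$ of~\cite{BKV18} extends to weights~\cite{FL24}, and it can be slightly improved without them~\cite{Vis26}. For submodular valuations the factor went from $380$~\cite{LV21} to $4+\eps$~\cite{GHLVV23} with equal weights, and from $233+\eps$~\cite{FHLZ25} to $3.56+\eps$~\cite{BFHLZ26} with arbitrary weights.

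These results leave open whether the geometric mean is any harder to approximate than the arithmetic mean, for which the threshold is $e/(e-1)$~\cite{Von08,KLMM08}. Garg, Kulkarni and Kulkarni~\cite{GKK23} proved that NSW is at least this hard, already for identical valuations, and they matched the bound for a constant number of agents. With few agents one can enumerate the valuable items, after which random rounding is concentrated. We know of no matching algorithm for an unbounded number of agents, even with identical valuations.

The obstacle is variance. The factor $e/(e-1)$ comes from sampling items at the rates of a fractional solution for one unit of time~\cite{CCPV07}, and this only controls the \emph{expected} value. Suppose an agent wants one item from each of $k$ groups. Her share of the target is then $\mathrm{Bin}(k,1-1/e)/k$. Its mean leaves nothing to spare, so every fluctuation pushes the expected logarithm below $\log(1-1/e)$, and sometimes she gets nothing at all.

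We overcome this obstacle in markets where agents come in \emph{types}, a type being a set of agents with the same valuation and weight. For every $\eps>0$ there is a constant $d=\mathrm{poly}(1/\eps)$ such that we achieve the factor $e/(e-1)+\eps$ whenever every type has at least $d$ members. Smaller types may be present if their total weight is at most $1/d$ (Theorem~\ref{thm:main}). Thus $n$ agents may have $\Omega_\eps(n)$ different valuations. The items need not be replicated or small, and an optimal bundle may consist of one item, three items or very many. As a consequence, $e/(e-1)$ is the exact threshold for equal weights and any fixed number of valuations (Corollary~\ref{cor:types}). We do not settle the general problem, because our rounding moves items between agents of the same type.

The main idea is to let each agent decide when to stop sampling. Large jumps in value create variance, but they also reach a given value sooner than small jumps with the same drift. We prove that the time saved pays for the variance in full. The delicate case is a large jump just before the agent would have stopped. Here submodularity helps, since such a jump was available, and saving time, from the start.

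The other ingredients build on earlier work. Our program uses the extension $f^*$ of Calinescu et al.~\cite{CCPV07}. We match one item to every agent, as in Shmoys--Tardos rounding~\cite{ST93} and its uses for NSW~\cite{FL24,FHLZ25,BFHLZ26}. An item far more valuable than a typical bundle is given to one agent by itself, in the spirit of the spending restriction of~\cite{CG15,CDG17}. Maximum-entropy matchings were used for fair allocation in~\cite{AS10,CFHLZ26}. We show that they keep the inequalities that the stopping rule needs.

\section{Preliminaries}

There is a set $M$ of $m$ indivisible items and there are $n$ agents, partitioned into types. Type $t$ has $n_t$ agents, each with weight $w_t>0$ and valuation $v_t:2^M\to\mathbb{Q}_{\ge0}$, where $\sum_t n_tw_t=1$. Each $v_t$ is monotone and submodular with $v_t(\emptyset)=0$. It is accessed by value queries whose answers have polynomial length. We write $v(j)=v(\{j\})$, $v(j\mid A)=v(A\cup\{j\})-v(A)$ and $v^T=\min\{v,T\}$.

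\paragraph{Nash social welfare:} If agent $i$ has type $t(i)$ and the bundles $A_i$ are disjoint, their NSW is $\prod_i v_{t(i)}(A_i)^{w_{t(i)}}$. We denote the maximum by $\OPT$ and assume $\OPT>0$. We use two known facts, for Corollary~\ref{cor:types} only.

\begin{lemma}[\cite{GKK23}]\label{lem:gkk}
Let the weights be equal and fix $\eps>0$. Approximating the NSW within $e/(e-1)-\eps$ is NP-hard, even for identical submodular valuations. For a constant number of agents, the factor $e/(e-1)+\eps$ is achievable in randomized polynomial time.
\end{lemma}

\paragraph{Conventions:} Logarithms are natural, $a^+=\max\{a,0\}$, and
\[L=-\log(1-1/e)=0.458675\ldots\]
Throughout, $\delta\le1/100$ is a positive rational constant, and $O(\cdot)$ hides absolute constants. The smallest positive value of a single item for type $t$ is $v_t^{\min}$. Every set of positive value is worth at least $v_t^{\min}$.

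\section{Stopping rules for submodular sampling}\label{sec:stop}

Let $f$ be a monotone submodular function on a finite set $Z$, with $f(\emptyset)=0$ and $f\le1$. Each element arrives at the times of its own Poisson process of rate $z$, and $A_s$ is the set of elements that have arrived by time $s$. Define the \emph{shortfall} of a set and the \emph{error} of the process by
\[\Delta(A)=\Big(1-f(A)-z\sum_{e\in Z}f(e\mid A)\Big)^+,\qquad \err=\E\int_0^{1/\delta}\Delta(A_s)\,ds .\]
If no set has a shortfall, then $\E f(A_1)\ge1-1/e=e^{-L}$~\cite{CCPV07}. We need the same bound for the geometric mean.

A \emph{rule} watches the process and decides when to \emph{finish}. If it has not finished by time $1/\delta$, it \emph{times out}. Let $\tau$ be the time at which it ends. Its \emph{score} is $S=\log f(A_\tau)$ if it finishes and $S=0$ if it times out. (Timeouts will be rare, and we account for them separately.) All our rules can be carried out with value queries. We first put a price $\lambda$ on time.

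\begin{lemma}\label{lem:price}
For every $\lambda\ge L$ there is a rule with
\[\E[S-\lambda(\tau-1)]\ \ge\ -L-5\max\{1,\lambda\}\,\err .\]
The rule for $\lambda=L$ always has $S\ge-L$.
\end{lemma}

The proof is in Appendix~\ref{app:stop}. The rule finishes when $f$ reaches a threshold, which it chooses partway through the process according to the sizes of the remaining marginal values. Duality now removes the price.

\begin{lemma}\label{lem:stop}
There is a list of randomized rules, of length depending only on $\delta$, with the following property. If $\err\le\delta^2$, then some rule on the list has $\E S\ge-L-8\delta$ and $\E\tau\le1+2\delta$.
\end{lemma}
\begin{proof}
Take the rules of Lemma~\ref{lem:price} for the prices $L,L+\delta,L+2\delta,\ldots$ up to $1/\delta+\delta$. We claim that for each $\lambda\in[0,1/\delta]$ one of them has $\E[S-\lambda(\tau-1)]\ge-L-7\delta$. For $\lambda\ge L$, round $\lambda$ up to the next price. This costs at most $\delta$, since $\tau\ge0$, and the error term is at most $6\delta$. For $\lambda\le L$, the rule for price $L$ satisfies the claim at $\lambda=0$ and at $\lambda=L$, hence in between.

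By the minimax theorem, one mixture of these rules satisfies the claim for all $\lambda\in[0,1/\delta]$. Taking $\lambda=0$ gives $\E S\ge-L-7\delta$. Taking $\lambda=1/\delta$ and using $S\le0$ gives $\E\tau\le1+\delta$. The rule for price $\lambda$ has $S\ge-\lambda$ (see Appendix~\ref{app:stop}), so $|S|$ and $\tau$ are $O(1/\delta)$. The mixtures on a fine enough grid therefore form the required list.
\end{proof}

\section{Maximum-entropy assignments}\label{sec:entropy}

We will first divide the items among the types. Every type has a \emph{counted} node and a \emph{free} node, and one more free node receives discarded items. An \emph{edge} joins an item to a node, and parallel edges are allowed. The edges of a type are those at its two nodes. A set of edges is valued as the set of its items, which preserves monotonicity and submodularity.

An \emph{assignment} $\sigma$ is a set of edges with exactly one edge at each item and exactly $n_t$ edges at the counted node of each type $t$. A \emph{fractional assignment} $y\ge0$ satisfies the same equations. We delete edges with $y_e=0$.

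Given a rational point of a bipartite perfect matching polytope, consider the maximum-entropy distribution on perfect matchings with these marginals. It has product form on the support of the point, and it can be sampled within total variation distance $\beta$ in time polynomial in the input and $1/\beta$~\cite{JSV04,SV14,SV19}. To apply this, replace the counted node of type $t$ by $n_t$ identical copies, and all free nodes together by $m-n$ identical copies. An item matched to one of the latter picks one of its edges at free nodes, in proportion to $y$. This gives the following.

\begin{lemma}\label{lem:sample}
For every rational fractional assignment $y$ there is a distribution $\mu$ on assignments with $\Pr[e\in\sigma]=y_e$ and $\mu(\sigma)\propto\prod_{e\in\sigma}\omega_e$ for some $\omega>0$. It can be sampled within total variation distance $\beta$ in time polynomial in the input and $1/\beta$.
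\end{lemma}

The edges of $\sigma$ are not independent, but conditioning on one of them has little effect on its type. The next two lemmas are proved in Appendix~\ref{app:entropy}.

\begin{lemma}\label{lem:couple}
Let $e$ be an edge of type $t$ with $y_e<1$. There is a coupling of $\sigma^1\sim\mu(\cdot\mid e\in\sigma)$ and $\sigma^0\sim\mu(\cdot\mid e\notin\sigma)$ in which they differ in at most four edges of type $t$. If $e$ is at the free node of $t$, then every other edge of $\sigma^1$ at that node is also in $\sigma^0$.
\end{lemma}

\begin{lemma}\label{lem:props}
Fix a type and let $\sigma\sim\mu$.
\begin{enumerate}
\item[(a)] For any set $E$ of edges of the type, $\mathrm{Var}\,|\sigma\cap E|\le4\sum_{e\in E}y_e$.
\item[(b)] The expectation of a supermodular function of the edges of $\sigma$ at the type's free node is at most its expectation when each such edge $e$ is present independently with probability $y_e$.
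\item[(c)] Let $E$ be a set of edges of the type, let $f$ be a function on $E$ as in Section~\ref{sec:stop}, and let $P\ge\delta^{-9}$. Run the process of Section~\ref{sec:stop} on $Z=\sigma\cap E$ with $z=1/P$ until time $1/\delta$. Suppose that, with probability at least $1-\delta^9$ over $\sigma$ and the process, every visited set $A$ satisfies
\begin{equation}\label{eq:good}
\textstyle\sum_{e\in E}y_e\,f(e\mid A)\ \ge\ P\,(1-f(A)).
\end{equation}
Then the error, which is a function of $\sigma$, satisfies $\E[\err]\le\delta^3$.
\end{enumerate}
\end{lemma}

\section{A program for agents in types}\label{sec:lp}

A \emph{level} is an integer power of $1+\delta$. For each type $t$ and each level $T$ between $v_t^{\min}/(1+\delta)$ and $v_t(M)$, the variable $P_{tT}$ counts the agents of type $t$ whose value is about $T$. The variable $Y_{tTj}$ is the amount of item $j$ that these agents hold.
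\begin{align}
\max\ \ &\textstyle\sum_{t,T}w_tP_{tT}\log T\quad\text{s.t.}\tag{LP}\label{LP}\\
\forall t,\quad&\textstyle\sum_TP_{tT}=n_t,\notag\\
\forall j,\quad&\textstyle\sum_{t,T}Y_{tTj}\le1,\notag\\
\forall t,T,\ \forall A\subseteq M,\quad&\textstyle\sum_jY_{tTj}\,v_t^T(j\mid A)\ \ge\ P_{tT}\,\big(T-v_t^T(A)\big),\label{eq:cover}\\
&P,Y\ge0.\notag
\end{align}

\begin{lemma}\label{lem:relax}
The optimal value of \eqref{LP} is at least $\log\OPT-\delta$.
\end{lemma}
\begin{proof}
Round the value of each bundle $O$ of an optimal allocation down to a level $T$. As $v_t^T$ is monotone and submodular, $\sum_{j\in O}v_t^T(j\mid A)\ge T-v_t^T(A)$. Summing over the agents of a given type and level gives \eqref{eq:cover}.
\end{proof}

We will not separate over \eqref{eq:cover} exactly. A \emph{candidate} is a rational point that satisfies \eqref{eq:cover} for $A=\emptyset$ and all the other constraints. Given a candidate, a set $A$ is \emph{violating} for type $t$ if \eqref{eq:cover} fails for $t$, $A$ and some $T$.

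\paragraph{Reducing the number of levels:} A type may be spread thinly over many levels. The next lemma leaves it with a constant number of levels, together with amounts $X_j$ of items that each serve one agent alone. We drop the index $t$.

\begin{lemma}\label{lem:window}
Given a candidate and a type with $n$ agents, we can compute a level $h\le v(M)$ and nonnegative $X_j,P'_T,Y'_{Tj}$ with the following properties.
\begin{enumerate}
\item[(i)] Only items of positive value and levels in $[h,2\delta^{-2}h]$ are used. There are at most $\delta^{-2}$ such levels.
\item[(ii)] $\sum_jX_j+\sum_TP'_T=n$, and $X_j+\sum_TY'_{Tj}\le\sum_TY_{Tj}$ for all $j$.
\item[(iii)] $\sum_jX_j\log v(j)+\sum_TP'_T\log T\ge\sum_TP_T\log T-2\delta n$.
\item[(iv)] Every set that is not violating satisfies \eqref{eq:cover} for $(P',Y')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Discard items of value zero and levels with $P_T=0$, and fix a level $a\in[e,3]$. For any level $h$ we build a solution as follows. Delete the levels below $h$, keep those in $[h,\delta^{-2}h]$, and convert each level $T>\delta^{-2}h$. To convert $T$, call $j$ \emph{large} if $v(j)\ge ah$, and put
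\[b=\frac1{P_TT}\sum_{j\text{ large}}Y_{Tj}\,v^T(j),\qquad c=\Big((1-b)\frac{T}{ah}-1\Big)^+.\]
Add $Y_{Tj}$ to $X_j$ for large $j$. Add the other $Y_{Tj}$ to level $ah$, together with $cP_T$ agents.

To check (iv), let $A$ be a set that is not violating, with $v(A)<ah$, and let $c>0$. The items that are not large contribute at least $P_T(T-ah-bT)=cP_T\,ah$ to the left side of \eqref{eq:cover}. Each of them has $v(j\mid A)\le ah$, and so $v^{ah}(j\mid A)\ge v(j\mid A)\,(ah-v(A))/(ah)$. Hence they contribute at least $cP_T(ah-v(A))$ at level $ah$, as required.

Call $\sum_jX_j+\sum_TP'_T$ the \emph{mass} of the solution, and $\sum_jX_j\log(v(j)/h)+\sum_TP'_T\log(T/h)$ its \emph{surplus} over $h$. Since $(\log x)/x$ decreases for $x\ge e$, a large item has $\log(v(j)/h)\ge(v^T(j)/T)\log(T/h)$. Also $\log a\ge1$ and $T/(ah)\ge\log(T/h)$. So a converted level yields a surplus of at least
\[P_T\big(b\log(T/h)+c\big)\ \ge\ P_T\Big(1-\frac{ah}T\Big)\log(T/h)\ \ge\ P_T\big(\log(T/h)-\delta\big).\]
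Deleted levels had negative surplus, so the total surplus is at least $\sum_TP_T\log(T/h)-\delta n$.

If $h<\delta^2v^{\min}/2$, all levels are converted and all items are large, so the mass is at least $n$ by \eqref{eq:cover} for $A=\emptyset$. If $h>v(M)$, the mass is zero. Choose $h$ so that the mass is at least $n$ at $h$ and below $n$ at $(1+\delta)h$, and take the convex combination of these two solutions that has mass $n$. Both have surplus at least $\sum_TP_T\log(T/h)-2\delta n$ over $h$, which gives (iii).
\end{proof}

\section{The rounding algorithm and its analysis}\label{sec:alg}

Algorithm~\ref{alg} rounds a candidate. We describe its steps for one type with $n$ agents. From now on $P_T$ and $Y_{Tj}$ denote the output of Lemma~\ref{lem:window}, and $P=\sum_TP_T$.

\begin{algorithm}
Apply Lemma~\ref{lem:window} to each type and create the edges\;
Draw an assignment $\sigma\sim\mu$\;
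Give the item of each solo edge of $\sigma$ to a different agent of its type\;
Distribute the other edges among blocks and reserves, and cut the blocks into bundles\;
Hand out the bundles, and serve the remaining agents with anchors and reserves\;
\caption{Rounding with stopping rules.}\label{alg}
\end{algorithm}

\paragraph{Edges:} Each $X_j$ becomes a \emph{solo} edge at the counted node. The amounts $Y_{Tj}$ add up to at least $P$, by \eqref{eq:cover} for $A=\emptyset$. Sort them by decreasing $v(j)$. The first $P$ units become \emph{anchors}, which are edges at the counted node, and the rest become \emph{free} edges at the free node. One amount may be split in two. Let $E_T$ be the set of anchors and free edges of level $T$. Unused amounts of items go to the discard node. This defines a fractional assignment $y$.

\paragraph{Blocks and reserves:} Let $g=2\delta^{-4}$, and call a level \emph{busy} if $P_T\ge\delta^{-9}$. A busy level has $\lfloor(1-\delta)P_T/g\rfloor$ \emph{blocks}, and the type has $n$ \emph{reserves}. Each edge of $\sigma\cap E_T$ independently picks at most one destination. It picks each block of its level with probability $1-e^{-g/P_T}$. If it is free, it picks each reserve with probability $\delta/n$. These probabilities add up to at most one.

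In a block, an edge receives Poisson arrival times of rate $1/P_T$ in $[0,g]$, conditioned on having at least one. Given $\sigma$, each block therefore sees exactly the process of Section~\ref{sec:stop} on $Z=\sigma\cap E_T$ with $z=1/P_T$, up to time $g$.

\paragraph{Bundles:} Let $f=v^T/T$. In each block we perform $\lfloor(1-3\delta)g\rfloor$ consecutive \emph{runs} of a rule from Lemma~\ref{lem:stop}. Each run starts from the empty set when the previous one ends. The \emph{bundle} of a run consists of its edges that did not arrive in an earlier run, so bundles are disjoint. A run \emph{succeeds} if it finishes by time $g$ and its bundle retains a $1-\delta$ fraction of the $f$-value of the run. Only successful runs are used.

The algorithm tries every way of choosing, for each busy level, either a rule or no runs at all. It keeps the best final outcome for the type. There are constantly many choices, and the analysis may make its choice as a function of $\sigma$.

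\paragraph{Serving everyone:} Let $\sigma$ contain $N_a$ anchors. Exactly $N_a$ agents are left after Step 3. Give them distinct bundles, dropping any excess, and let $D$ be the number of agents left without one. Every bundle handed out that contains an anchor protects one of its anchors. At least $D$ anchors are unprotected, and we give one to each of the $D$ agents. An agent whose bundle loses an item in this way keeps only her protected anchor. At most $2D$ \emph{fallback} agents now hold one anchor each, and each also receives a different reserve.

\medskip
The analysis needs \eqref{eq:cover} only on the sets visited by two kinds of \emph{test process}.
\begin{itemize}
\item For each busy level, draw $\sigma\sim\mu$ and run the process on $\sigma\cap E_T$ at rate $1/P_T$ until time $1/\delta$.
\item Let each free edge $e$ of the type arrive at rate $y_e$ until time $\delta/n$.
\end{itemize}
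Let $K=1+\max_t\log(v_t(M)/v_t^{\min})$ and $\beta=\min\{\delta^9,1/(2K^2)\}$. A candidate is \emph{sound} if each test process of each type visits a violating set with probability at most $\beta$. The next three lemmas assume a sound candidate.

Let $N_T$ be the number of successful runs at level $T$, and let $\mathrm{loss}_T\ge0$ be the sum of $-\log f$ over their bundles. Both are zero if $T$ is not busy.

\begin{lemma}\label{lem:runs}
The rules can be chosen so that every busy level has $N_T\le P_T$, $\E N_T\ge(1-11\delta)P_T$ and $\E[\mathrm{loss}_T]\le(L+10\delta)P_T$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:window}(iv) and~\ref{lem:props}(c) and Markov's inequality, $\err\le\delta^2$ with probability at least $1-\delta$. If this fails, perform no runs. Otherwise fix $\sigma$ and use the rule given by Lemma~\ref{lem:stop}. The number of runs is between $(1-6\delta)P_T$ and $P_T$. Imagine the process in a block continued beyond time $g$, so that its runs are independent and identically distributed. A run can fail in three ways.

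First, it times out with probability at most $\delta\,\E\tau\le2\delta$. Second, the runs of a block have total duration with mean at most $(1-\delta)g$ and variance at most $2g/\delta$. By Chebyshev's inequality this exceeds $g$ with probability at most $\delta$. Third, condition on the set $A$ collected by the run. Each of its edges arrived in an earlier run with probability at most $g/P_T$. Write $f(A)$ as a sum of marginal values in a fixed order. By submodularity, deleting edges costs at most their terms in this sum. So the expected cost is at most $(g/P_T)f(A)\le\delta^2f(A)$, and the cost exceeds $\delta f(A)$ with probability at most $\delta$.

Hence $\E N_T\ge(1-\delta)(1-6\delta)(1-4\delta)P_T$. Finally, $\mathrm{loss}_T$ is at most the sum over all runs of the nonnegative quantity $-S-\log(1-\delta)$, whose mean is at most $L+10\delta$.
\end{proof}

The \emph{regret} of an anchor $e$ paired with a reserve $R$ is $\big(\log(h/v(R\cup\{e\}))\big)^+$. Let $Q$ be the largest possible sum of squared regrets when the anchors of $\sigma$ are paired with distinct reserves.

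\begin{lemma}\label{lem:reserve}
$\E Q=O(n\log^2(1/\delta))$.
\end{lemma}
\begin{proof}
Call an anchor \emph{weak} if its value is below $h/4$. Other anchors have regret at most $\log4$. Let $q\le n$ be the total $y$-value of the weak anchors, and assume $q>0$. Let $\nu>0$ be the smallest value of an anchor. Every free edge has value at most $\nu$.

Let $A$ be a set that is not violating, with $v(A)\le h/2$. For $T\ge h$ we have $v^h(e\mid A)\ge v^T(e\mid A)\,(h-v(A))/(T-v(A))$. Summing \eqref{eq:cover} over the levels gives $\sum_ey_ev^h(e\mid A)\ge P(h-v(A))$, where $e$ ranges over anchors and free edges. The anchors contribute at most $(P-q)(h-v(A))+qh/4$. Therefore
\[\textstyle\sum_{e\text{ free}}y_e\,v(e\mid A)\ \ge\ qh/4 .\]

Let $\nu\le\theta\le h/2$. Stop the second test process when its value reaches $\theta$ or it meets a violating set. Until then its value has drift at least $qh/4$, and the stopped value is at most $2\theta$. So its expected duration is at most $8\theta/(qh)$. By Markov's inequality, the value at time $\delta/n$ is below $\theta$ with probability at most $\beta+8\theta n/(\delta qh)$.

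A reserve $R$ keeps each free edge of $\sigma$ with probability $\delta/n$. The function $(1-v/\theta)^+$ is supermodular, and it stays so when averaged over this thinning. By Lemma~\ref{lem:props}(b) and the inequality $y_e\delta/n\ge1-e^{-y_e\delta/n}$,
\[\Pr[v(R)\le\theta/2]\ \le\ 2\,\E(1-v(R)/\theta)^+\ \le\ 2\beta+\frac{16\,\theta n}{\delta qh}.\]
Put $\Lambda=32n/(\delta q)$ and $J_R=\big(\log\frac{h}{\Lambda\max\{\nu,v(R)\}}\big)^+\le K$. For $s\ge0$, either $he^{-s}/\Lambda\le\nu$ and $J_R\le s$ surely, or we may take $\theta=2he^{-s}/\Lambda$. In both cases $\Pr[J_R>s]\le2\beta+e^{-s}$, and so $\E J_R^2\le2\beta K^2+2\le3$.

A weak anchor paired with $R$ has regret at most $\log\Lambda+J_R$, and $\sigma$ contains $q$ weak anchors on average. Thus $\E Q\le n\log^24+2q\log^2\Lambda+6n$. Finally, $q\log^2\Lambda\le n\log^2(32/\delta)$.
\end{proof}

\begin{lemma}\label{lem:type}
Let $\mathrm{val}=\sum_jX_j\log v(j)+\sum_TP_T\log T$. The bundles $A_i$ of the type satisfy
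\[\E\sum_i\log v(A_i)\ \ge\ \mathrm{val}-n\cdot\begin{cases}L+O(\sqrt\delta\log(1/\delta))&\text{if }n\ge\delta^{-12},\\ O(\log(1/\delta))&\text{always.}\end{cases}\]
\end{lemma}
\begin{proof}
Let $F$ be $P$ minus the number of bundles that are handed out and stay intact. Every level has at most $P_T$ such bundles, and $0\le\log(T/h)\le\log(2\delta^{-2})$. By Cauchy--Schwarz, the fallback agents have total regret at most $\sqrt{2DQ}$. Hence
\[\sum_i\log\frac{v(A_i)}h\ \ge\sum_{e\in\sigma\text{ solo}}\log\frac{v(e)}h+\sum_TP_T\log\frac Th-\sum_T\mathrm{loss}_T-F\log\frac2{\delta^2}-\sqrt{2DQ}.\]
The first two sums together have mean $\mathrm{val}-n\log h$, and the third has mean at most $(L+10\delta)n$. Also $\E\sqrt{DQ}\le\sqrt{\E D\cdot\E Q}$. Since $F,D\le n$, Lemma~\ref{lem:reserve} gives the second bound.

Now let $n\ge\delta^{-12}$ and $N=\sum_TN_T\le P$. Then $D\le(P-N)+|N_a-P|$ and $F\le(P-N)+|N_a-P|+D$. The levels that are not busy contribute at most $\delta^{-11}\le\delta n$ to $P$, so $\E[P-N]\le12\delta n$ by Lemma~\ref{lem:runs}. By Lemma~\ref{lem:props}(a), $\E|N_a-P|\le2\sqrt n\le\delta n$. Thus $\E D$ and $\E F$ are $O(\delta n)$, which gives the first bound.
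\end{proof}

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1/2]$ there are $d=\mathrm{poly}(1/\eps)$ and a randomized polynomial-time algorithm with the following guarantee. If the agents in types with fewer than $d$ members have total weight at most $1/d$, then with high probability the algorithm returns an allocation whose NSW is at least $(1-1/e-\eps)\OPT$.
\end{theorem}
\begin{proof}
Let $d=\delta^{-12}$, with $\delta$ chosen below. We try polynomially many multiples of $\log(1+\delta)$ as a target for the objective of \eqref{LP}, and return the best allocation found. By Lemma~\ref{lem:relax}, some feasible target is at least $\log\OPT-2\delta$. Consider this one.

Run the ellipsoid method~\cite{GLS88} on \eqref{LP} with the target as a constraint. If a query point misses the target or is not a candidate, we have a violated inequality. Otherwise, run each test process polynomially many times, sampling $\mu$ within distance $\beta/2$. If a violating set appears, it gives a violated inequality. If none appears, accept the point. All inequalities returned are valid and the program is feasible, so some point is accepted after polynomially many steps. A candidate that is not sound is accepted with exponentially small probability.

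Round the accepted candidate by Algorithm~\ref{alg}. Sum Lemmas~\ref{lem:window}(iii) and~\ref{lem:type} over the types, with weights $w_t$. The types with fewer than $d$ members cost $O(\log(1/\delta)/d)$ in total, so
\[\E[\log\OPT-\log\mathrm{NSW}]\ \le\ L+O(\sqrt\delta\log(1/\delta))\ \le\ L+\eps/2\]
for a suitable $\delta=\mathrm{poly}(\eps)$. The random variable on the left is nonnegative. By Markov's inequality it is at most $L+\eps$ with probability at least $\eps/2$, and then the NSW is at least $(1-1/e-\eps)\OPT$. Sampling $\mu$ within distance $\eps/4$ leaves a success probability of $\eps/4$, which we amplify by repetition.
\end{proof}

\begin{corollary}\label{cor:types}
Let the weights be equal, and let the $n$ agents be partitioned into $k$ types. For every fixed $\eps>0$, the factor $e/(e-1)+\eps$ is achievable in randomized polynomial time if $k\le n/\mathrm{poly}(1/\eps)$, and also if $k$ is a constant and $n$ is arbitrary. The factor $e/(e-1)-\eps$ is NP-hard to achieve already for $k=1$.
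\end{corollary}
\begin{proof}
Types with fewer than $d$ members have total weight at most $kd/n$, so Theorem~\ref{thm:main} applies if $k\le n/d^2$. If $k$ is a constant and $n<kd^2$, use the algorithm of Lemma~\ref{lem:gkk}. The same lemma gives the hardness.
\end{proof}

\section{Discussion}

The main remaining question is whether $e/(e-1)$ is the threshold for equal weights when all valuations are different. Lemma~\ref{lem:stop} concerns a single agent and does not depend on types. Types matter when the time saved by one agent is spent by another, which is free only if both sample from the same items. In general the saving would have to reach agents with different valuations, and we do not know how to bound the cost of this. It would also be interesting to reduce $d$, which we have not optimized, and to find the thresholds for XOS and subadditive valuations with demand queries.

\appendix

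\section{Proof of Lemma~\ref{lem:price} (The Stopping Rule)}\label{app:stop}

For the current set $A$, write $x=f(A)$, $u=1-x$ and $m_e=f(e\mid A)\in[0,u]$. In this appendix $m$ denotes the size of a jump. Let
\[H(x)=-\log(1-x),\qquad\varphi(s)=s-\log(1+s)\le s^2/2\quad(s\ge0).\]
For an increasing function $V$ on $[0,1]$, let $c=uV'(x)$ be its right slope with respect to $H$ at $x$, and put $B(m)=V(x+m)-V(x)-cm/u$. The drift of $V(f(A_s))$ satisfies
\begin{equation}\label{eq:drift}
z\sum_e\big(V(x+m_e)-V(x)\big)\ \ge\ c+z\sum_eB(m_e)-\frac cu\,\Delta(A).
\end{equation}

We will define a rule and a potential $\Phi\le0$ that starts at $-L-\lambda$ or above and equals $\log f(A)$ when the rule finishes. Before the rule finishes, the drift of $\Phi$ will be bounded by \eqref{eq:drift} with
\begin{equation}\label{eq:goal}
\textstyle c+z\sum_eB(m_e)\ge\lambda,\qquad c\le\max\{e-1,\lambda\},\qquad u\ge1/e .
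\end{equation}
The drift is then at least $\lambda-5\max\{1,\lambda\}\Delta(A)$. Since $S\ge\Phi$ at time $\tau$, Dynkin's formula proves the lemma. The rule will finish on reaching a threshold $x^*\in[e^{-\lambda},1-1/e]$. This gives $u\ge1/e$ before it finishes, and $S\ge-\lambda$ always.

We use two auxiliary functions:
\[\Gamma(x)=2x^2\varphi\Big(\frac{1-x}x\Big)=2x(1-x+x\log x),\qquad R(\lambda)=\lambda H(e^{-\lambda})-L.\]
The function $\Gamma$ decreases on $[1/e,1]$, because $\Gamma'$ is convex, negative at $1/e$ and zero at $1$. With $p=e^{-\lambda}$ we have $R=\log p\cdot\log(1-p)-L$. This is symmetric about $p=1/2$ and increasing for $p\le1/2$. So $R$ increases for $\lambda\le\log2$, decreases afterwards, and vanishes at $\lambda=L$ and $\lambda=1$.

\subsection{Crossing the threshold}

\begin{lemma}\label{lem:cross}
Let $x^*\in(0,1)$ and $r^*=(1-x^*)/x^*$. Suppose that $V$ is continuous, that $V=\log$ on $[x^*,1]$, and that on $[0,x^*]$ it is a convex function of $H$ with slopes in $(0,r^*]$. Then for $x<x^*$ and $0\le m\le u$,
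\[B(m)\ \ge\ -(c+V(x))^+\cdot\min\{1,\ m^2/\Gamma(x^*)\}.\]
\end{lemma}
\begin{proof}
If $x+m\le x^*$, then $B(m)\ge0$ by convexity. Otherwise write $x+m=x^*+o(1-x^*)$ with $o\in(0,1]$. Then
\[-B(m)=-B(x^*-x)-\Big(r^*-c\,\frac{1-x^*}u\Big)o+\varphi(r^*o).\]
The first two terms are nonpositive, and $\eta=\varphi(r^*o)/\varphi(r^*)\le o\le1$ by convexity of $\varphi$. Comparing term by term with the case $o=1$ gives $-B(m)\le-\eta B(u)=\eta\,(c+V(x))$. Finally, $r^*o\le m/x^*$ implies $\eta\le m^2/\Gamma(x^*)$.
\end{proof}

This settles the case $\lambda\ge1$. Take $x^*=e^{-\lambda}$, and let $\Phi=V(x)$ with $V(x)=-\lambda+\lambda(H(x)-H(x^*))$ below $x^*$. Then $c=\lambda\le r^*$ and $c+V(x)\le0$, so $B\ge0$ and \eqref{eq:goal} holds. Moreover $V(0)=-\lambda-L-R(\lambda)\ge-\lambda-L$.

From now on $L\le\lambda<1$. The function
\[\rho(x)=-L-\lambda+\lambda H(x)-\log x\]
decreases for $x\le1/(1+\lambda)$ and increases afterwards. It vanishes at $1-1/e$, and $\rho(e^{-\lambda})=R(\lambda)\ge0$. So its smallest root $x_1$ lies in $[e^{-\lambda},1-1/e]$, and $r_1=(1-x_1)/x_1\ge\lambda$. Define
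\[W(x)=\begin{cases}-L-\lambda+\lambda H(x)&x\le x_1,\\ \log x&x\ge x_1.\end{cases}\]
This would be the right potential if all jumps were infinitesimal. To measure how far they are from that, fix a constant $\gamma\le\min\{0.12,\Gamma(x_1)\}$, specified in Section~\ref{app:const}, and let
\[\chi(m)=\min\{1,m^2/\gamma\},\qquad\vartheta(A)=\min\Big\{1,\ z\sum_e\chi(m_e)\Big\}.\]
By submodularity, $\vartheta$ never increases along the process. Put $\kappa=\gamma/(2+\gamma)$ and $H_0=L/\lambda-\kappa\in(0,1)$. The first phase of the rule lasts while $H(x)<H_0$. We begin with the second phase.

\subsection{The second phase}

Freeze $\vartheta$ at its value at the start of this phase. Let $\xi=\lambda+\log x_1\ge0$. The rule finishes as soon as $x\ge x^*=x_1e^{-\vartheta\xi}$. Note that $x^*\in[e^{-\lambda},x_1]$.

The potential is $\Phi=V(x)$. Here $V=\log$ on $[x^*,1]$, and below $x^*$ the function $V$ is the continuous solution of
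\[c=\frac{dV}{dH}=\lambda+\frac{\vartheta}{1-\vartheta}\,(V+\lambda)^+ .\]
If $\vartheta=1$ we take $c=\lambda$. Below $x^*$ we have $V+\lambda\le(1-\vartheta)\xi$. So $c$ is nondecreasing, and
\[c\ \le\ \lambda+\vartheta\xi\ \le\ e^{\vartheta\xi}/x_1-1\ =\ r^*\ \le\ e-1 .\]
Thus Lemma~\ref{lem:cross} applies. As $\Gamma(x^*)\ge\gamma$, it gives $B(m)\ge-(c+V)^+\chi(m)$. If $\vartheta=1$, then $c+V\le0$ and \eqref{eq:goal} holds. If $\vartheta<1$, then $z\sum_e\chi(m_e)\le\vartheta$ throughout the phase and $\vartheta\,(c+V)^+=c-\lambda$, so again \eqref{eq:goal} holds.

\begin{lemma}\label{lem:cost}
On all of $[0,1]$ we have $W-V\le\vartheta R(\lambda)/(1-\lambda^2/12)$.
\end{lemma}
\begin{proof}
On $[x^*,1]$ we have $W-V\le\rho(x^*)$. Going down from $x^*$, the difference grows by at most $\int(c-\lambda)\,dH$. This is zero for $\vartheta=1$. For $\vartheta<1$, since $dH\le dV/\lambda$, it is at most
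\[\frac{\vartheta}{(1-\vartheta)\lambda}\int_0^{(1-\vartheta)\xi}s\,ds=\frac{\vartheta(1-\vartheta)\xi^2}{2\lambda}.\]
Let $\psi(s)=\rho(x_1e^{-s})$ on $[0,\xi]$. Then $\psi(0)=0$, $\psi'(0)\ge0$ and $\psi(\xi)=R(\lambda)$. At $x=x_1e^{-s}\ge e^{-\lambda}$,
\[\psi''(s)=\frac{\lambda x}{(1-x)^2}\ \ge\ \frac{\lambda}{4\sinh^2(\lambda/2)}\ \ge\ \frac{1-\lambda^2/12}{\lambda}=:\alpha .\]
Hence $\alpha\xi^2/2\le R(\lambda)$ and $\rho(x^*)=\psi(\vartheta\xi)\le\vartheta R(\lambda)-\alpha\vartheta(1-\vartheta)\xi^2/2$. Adding the two contributions,
\[W-V\ \le\ \vartheta R(\lambda)+\vartheta\Big(\frac1\lambda-\alpha\Big)\frac{\xi^2}2\ \le\ \frac{\vartheta R(\lambda)}{\lambda\alpha}.\qedhere\]
\end{proof}

\subsection{The first phase}

The first phase saves up the amount lost in Lemma~\ref{lem:cost}. Its potential is
\[\Phi(A)=W(x)-\vartheta(A)\,\kappa\lambda\min\{H(x),H_0\},\]
which starts at $-L-\lambda$. Fix a set $A$ with $H(x)<H_0$. Then $W(x)<-\lambda\le W(x_1)$, so $x<x_1$. Let $V=W-\vartheta\kappa\lambda\min\{H,H_0\}$ with $\vartheta=\vartheta(A)$ held fixed. Since $\vartheta$ can only decrease, the drift of $\Phi$ is at least that of $V$, and $c=\lambda(1-\vartheta\kappa)$. So \eqref{eq:goal} follows from the next lemma.

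\begin{lemma}\label{lem:gain}
For this $V$, we have $B(m)\ge\lambda\kappa\,\chi(m)$ for all $m\in[0,u]$.
\end{lemma}
\begin{proof}
Let $m_1=x_1-x$. Up to $x_1$ the function $V$ is convex in $H$. So for $m\le m_1$,
\[B(m)\ \ge\ c\Big(-\log\Big(1-\frac mu\Big)-\frac mu\Big)\ \ge\ \lambda(1-\kappa)\frac{m^2}2\ =\ \lambda\kappa\,\frac{m^2}\gamma .\]
At $m=u$, using $H_0\le1$,
\[B(u)=-W(x)-\lambda+\vartheta\kappa\lambda\,(1-H_0+H(x))\ \ge\ L-\lambda H(x)\ \ge\ \lambda\kappa .\]
On $[m_1,u]$ both $B(m)$ and $B(m)-\lambda\kappa m^2/\gamma$ are concave. If $m_1\ge\sqrt\gamma$ we are done. Otherwise $m_1<\sqrt\gamma<1/e\le u$, and it is enough to show $B(\sqrt\gamma)\ge\lambda\kappa$.

Let $u_1=1-x_1$ and $o=(\sqrt\gamma-m_1)/u_1\in(0,1)$. Then
\[B(\sqrt\gamma)=(1-o)B(m_1)+oB(u)+\big[\log(1+r_1o)-o\log(1+r_1)\big].\]
The function $\log(1+r_1o)$ has a positive third derivative. So the bracket divided by $o(1-o)$ decreases in $o$, and it is at least its limit at $o=1$. This limit is
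\[-\log(1-u_1)-u_1\ \ge\ u_1\big(u_1/2+u_1^2/3\big)\ \ge\ \lambda u_1/3 .\]
The last step uses $\lambda\le1$ if $u_1\ge1/2$, and $\lambda\le u_1/(1-u_1)$ otherwise. Therefore
\[B(\sqrt\gamma)-\lambda\kappa\ \ge\ (1-o)\lambda\Big[\frac{\sqrt\gamma-m_1}3-\kappa\Big(1-\frac{m_1^2}\gamma\Big)\Big]\ \ge\ (1-o)\lambda(\sqrt\gamma-m_1)\Big[\frac13-\frac{2\sqrt\gamma}{2+\gamma}\Big],\]
which is nonnegative for $\gamma\le0.12$.
\end{proof}

\subsection{Joining the phases}\label{app:const}

When the first phase ends, its potential is $W(x)-\vartheta\kappa(L-\lambda\kappa)$. By Lemma~\ref{lem:cost}, switching to the potential of the second phase does not decrease $\Phi$, provided that
\begin{equation}\label{eq:join}
\frac{R(\lambda)}{1-\lambda^2/12}\ \le\ \kappa\,(L-\lambda\kappa).
\end{equation}
We choose $\gamma$ according to the following table.
\begin{center}
\begin{tabular}{ccccc}
range of $\lambda$&$\bar x$&$\gamma$&left side of \eqref{eq:join}&right side of \eqref{eq:join}\\\hline
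$[L,\,0.60]$&$1-1/e$&$0.098$&$\le0.0195$&$\ge0.0201$\\
$[0.60,\,0.62]$&$0.620$&$0.103$&$\le0.0207$&$\ge0.0209$\\
$[0.62,\,0.65]$&$0.605$&$0.110$&$\le0.0220$&$\ge0.0221$\\
$[0.65,\,0.80]$&$0.580$&$0.120$&$\le0.0231$&$\ge0.0233$\\
$[0.80,\,1]$&$0.580$&$0.120$&$\le0.0204$&$\ge0.0227$
\end{tabular}
\end{center}

In each row $\rho(\bar x)\le0$, so $x_1\le\bar x$. Indeed, $\rho(1-1/e)=0$. For $\bar x=0.620$, $0.605$ and $0.580$ the condition reads $\lambda\ge(-\log\bar x-L)/(1-H(\bar x))$, and the right side is below $0.598$, $0.617$ and $0.6495$ respectively. The four values of $\Gamma(\bar x)$ exceed $0.0985$, $0.1036$, $0.1100$ and $0.1207$. Hence $\gamma\le\Gamma(\bar x)\le\Gamma(x_1)$, as required.

The last two columns take $\lambda$ at the right end of its range, except in $R$, where we use the maximum over the range. These five maxima are
\begin{gather*}
R(0.60)<0.01885,\qquad R(0.62)<0.02001,\qquad R(0.65)<0.02119,\\
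R(\log2)<0.02178,\qquad R(0.80)<0.01863 .
\end{gather*}
This proves \eqref{eq:join} and completes the proof of Lemma~\ref{lem:price}.\qed

\section{Proofs of Lemmas~\ref{lem:couple} and~\ref{lem:props} (Maximum-Entropy Assignments)}\label{app:entropy}

\begin{proof}[Proof of Lemma~\ref{lem:couple}]
We refine the usual switching argument for pairs of matchings. Draw $\sigma$ and $\sigma'$ independently from $\mu$. For each item on which they differ, draw an arc from its node in $\sigma$ to its node in $\sigma'$. Every counted node has equal in-degree and out-degree. To \emph{switch} a set of arcs is to exchange the edges of their items between $\sigma$ and $\sigma'$, which reverses these arcs. If the set is balanced at every counted node, switching gives two assignments with the same product of probabilities.

Let $C$ be the counted node of type $t$. At every other counted node, pair incoming with outgoing arcs uniformly at random. This splits the arcs into closed trails, which we ignore, and trails that have both ends at $C$ or at free nodes and avoid these nodes in between. Each such trail involves at most two edges of type $t$. There are equally many trails from $C$ to a free node and from a free node to $C$.

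Suppose $e$ lies in exactly one of $\sigma$ and $\sigma'$. Then it lies at an end of one trail. If both ends or neither end of this trail is at $C$, switch it. Otherwise choose uniformly a trail between $C$ and a free node that runs in the opposite direction, and switch both.

This operation keeps the pairings, the degrees of the counted nodes, and the number of trails in each direction between $C$ and the free nodes. It is therefore a measure-preserving involution on the tuples consisting of $\sigma$, $\sigma'$, the pairings and the chosen trail. It exchanges the events $e\in\sigma\setminus\sigma'$ and $e\in\sigma'\setminus\sigma$. Condition on the first event, and let $\sigma^1$ and $\sigma^0$ be $\sigma$ before and after the switch. They have the required laws and differ in at most four edges of type $t$.

The edges of type $t$ that $\sigma$ loses are at the starts of the switched trails. If $e$ is at the free node, the second trail, if there is one, starts at $C$. So no other edge at the free node is lost.
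\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:props}]
For every function $G$ and every edge $e$ with $y_e<1$,
\begin{equation}\label{eq:cov}
\E\big[(\mathbf 1_{e\in\sigma}-y_e)\,G(\sigma)\big]=y_e(1-y_e)\,\E\big[G(\sigma^1)-G(\sigma^0)\big].
\end{equation}
For $y_e=1$ the left side is zero. Part (a) follows by taking $G(\sigma)=|\sigma\cap E|$ and summing over $e\in E$.

For (b) we argue as in~\cite{QS22}. Replace the indicators of the edges by independent copies, one at a time. After averaging over the copies introduced so far, the function is still supermodular. Replacing $e$ lowers its expectation by the left side of \eqref{eq:cov}, where $G$ is the marginal value of $e$ given the other edges. This $G$ is increasing, so $G(\sigma^1)\le G(\sigma^0)$ by Lemma~\ref{lem:couple}. Hence no replacement lowers the expectation.

For (c), fix a time $s\le1/\delta$. For $Z\subseteq E$, write $\Delta_Z$ for the shortfall and $A(Z)$ for the set at time $s$ when the process runs on $Z$. Use the same Poisson clocks for all $Z$. Let
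\[G_e(Z)=\E\big[\Delta_Z(A(Z))\,f(e\mid A(Z))\big],\qquad J(s)=\frac1P\,\E\sum_{e\in\sigma\cap E}f(e\mid A(\sigma\cap E)).\]
Since $J(s)$ is the derivative of $\E f(A_s)$, we have $\int_0^{1/\delta}J(s)\,ds\le1$. If $A$ satisfies \eqref{eq:good}, then
\[\Delta_Z(A)^2\ \le\ \Delta_Z(A)\cdot\frac1P\sum_{e\in E}(y_e-\mathbf 1_{e\in Z})\,f(e\mid A).\]
For any other $A$ this holds after adding one to the right side. Writing $Z^b=\sigma^b\cap E$ for the coupling that belongs to $e$, identity \eqref{eq:cov} gives
\begin{equation}\label{eq:second}
\E\,\Delta(A_s)^2\ \le\ \delta^9+\frac1P\sum_{e\in E,\ y_e<1}y_e(1-y_e)\,\E\big[G_e(Z^0)-G_e(Z^1)\big].
\end{equation}

Fix $Z^0$ and $Z^1$, and let $A=A(Z^0\cap Z^1)$. Given $A$, each of $A(Z^0)$ and $A(Z^1)$ contains $A$, and differs from it with probability at most $\pi=4/(\delta P)\le1/2$. By submodularity and $0\le\Delta\le1$,
\[G_e(Z^0)\le\E\big[(\Delta_{Z^0}(A)+\pi)f(e\mid A)\big],\qquad G_e(Z^1)\ge\E\big[(\Delta_{Z^1}(A)-\pi)f(e\mid A)\big].\]
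Moreover $|\Delta_{Z^0}(A)-\Delta_{Z^1}(A)|\le4/P$ and $\E f(e\mid A)\le2\,\E f(e\mid A(Z^1))$. Hence
\[G_e(Z^0)-G_e(Z^1)\ \le\ 2\,(2\pi+4/P)\,\E f(e\mid A(Z^1))\ \le\ 24\delta^8\,\E f(e\mid A(Z^1)).\]
Since $\sigma^1$ has the law of $\sigma$ given $e\in\sigma$, inequality \eqref{eq:second} becomes $\E\,\Delta(A_s)^2\le\delta^9+24\delta^8J(s)$. Its integral over $[0,1/\delta]$ is at most $25\delta^8$. By Cauchy--Schwarz, $\E[\err]\le\sqrt{25\delta^7}\le\delta^3$.
\end{proof}

\end{document}
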